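# Asymptotic Bayes-optimality under sparsity and arbitrary dependence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $m$ simultaneous tests in the sparse two-groups model, with $k=mp$ expected signals on the verge of detectability. The benchmark is the Bayes oracle, which knows the mixture parameters and the joint law of the noise, and uses all the statistics in each decision.

We construct a rule, with no tuning parameters, whose risk exceeds that of the oracle by $o(k)$ whenever $k\to\infty$, for every noise law with normal or sub-Gaussian marginals. The noise need not be jointly normal, mixing or nonsingular. The rule does not know the mixture parameters, and needs the noise law only up to a Kullback–Leibler divergence of $o(\sqrt k)$. It is therefore asymptotically Bayes optimal under sparsity (ABOS) whenever the oracle risk is of order $k$. A companion rule asymptotically controls the false discovery rate with the power of the oracle.

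Both conditions are sharp. For bounded $k$ there is a known noise law under which no rule is ABOS. If the noise law is only known to lie in a list of $e^{20\sqrt k}$ laws, every rule can be forced to have excess risk of order $k$.

*Key words and phrases.* Multiple testing, dependence, Bayes oracle, FDR, empirical Bayes, asymptotic optimality.

## 1. Introduction

Test statistics in large studies are usually dependent. Dependence complicates the control of error rates, but it also carries information, since the other statistics may reveal much of the noise in a given one. A basic question is whether a data-driven procedure can use all of this information.

Bogdan, Chakrabarti, Frommlet and Ghosh [4] gave a framework in which the question can be posed. They called a rule ABOS if the ratio of its Bayes risk to that of the Bayes oracle tends to one as the proportion $p$ of signals vanishes. For independent statistics they proved that the Benjamini–Hochberg procedure [3], at a suitable level, has this property without knowledge of $p$. The independent case is now well understood, including convergence rates [19], shrinkage priors [5, 7] and sharp minimax boundaries [1]. The dependent case was left open in [4].

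Under dependence the optimal statistics are the posterior probabilities given the whole data vector [27, 13], and approximations to them are studied in [15, 8]. ABOS has been proved for equicorrelated normal noise [21] and, recently, for a known one-factor normal covariance [9]. In these models the common factor can be removed, so the oracle risk reduces to that of an independent problem. For normal noise with structured covariance or design, detection boundaries and exponents of the Hamming risk are known [10, 14].

Han and Zhang [11] estimate the prior under general normal correlation and match the *marginal* oracle. They show that this benchmark can be strictly worse than the joint one. Comparisons with the joint oracle are available for dense linear models under conditions on the design [6, 17]. An error of $o(m)$, however, says nothing when there are only $o(m)$ signals.

In this paper we remove all assumptions on the form of the dependence. Let $Q$ be the joint law of the noise, and let $\pi_i$ be the oracle's posterior probability that the $i$th null hypothesis is false. The statistician supplies a working noise law $Q^*$, which may be $Q$ itself or a mixture over a model. We construct statistics $\hat\pi_i$ such that

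$$
k\to\infty\quad\text{and}\quad \mathrm{KL}(Q\|Q^*)=o(\sqrt k)\qquad\Longrightarrow\qquad E\sum_{i=1}^m|\hat\pi_i-\pi_i|=o(k),
$$

and we show that neither condition can be relaxed.

In this generality no formula for the oracle risk is available, and the proof never evaluates it. We first express $\pi_i$ through the marginal law of the data, in the spirit of Robbins [20] and of the channel inversion in universal denoising [26]. We then add artificial signals to the data one at a time. Each addition lowers the divergence between the true and working laws by the error made in locating the added signal. Since $o(\sqrt k)$ additions hardly change the law of the data, this error must be small. Telescoping divergences in this way is familiar from sequential prediction [28], and it parallels the identities for mismatched estimation in Gaussian and Poisson channels [25, 2]. Here the added signals take the place of the special channel, so that nothing is required of the noise.

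Section 2 introduces the model. Section 3 proves a finite-sample bound, valid for any noise and any design matrix. Section 4 contains the main result, Theorem 4.1, and its consequences for ABOS and the false discovery rate (FDR). Section 5 states the impossibility results, and Section 6 is a discussion. The longer proofs are in Sections 7 and 8.

## 2. Statistical model and asymptotic framework

We observe

$$
X=\mu+Z\in\mathbb R^m,\qquad \mu_i=\nu_i\xi_i. \tag{2.1}
$$

The $\nu_i$ are Bernoulli$(p)$, the $\xi_i$ have the $N(0,\tau^2)$ density $g$, and all these variables are independent. The noise vector $Z$ is independent of them and has law $Q$. The $i$th null hypothesis is $\nu_i=0$. We write $P$ for the law of $X$, $K=\sum_i\nu_i$ and $k=mp$.

The model of [4] is the case of independent normal $Z_i$, each the sum of a measurement error and a background effect of variance $\sigma_0^2\ge0$.

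A type I error costs $\delta_0$ and a type II error costs $\delta_A$. The risk $R$ of a rule is the expected total cost. Put $\delta=\delta_0/\delta_A$ and

$$
\pi_i=\Pr(\nu_i=1\mid X_1,\dots,X_m).
$$

The Bayes oracle rejects when $\pi_i\ge\delta/(1+\delta)$. We denote its risk by $R_{\rm opt}$.

A decision that differs from the oracle's has conditional excess cost $(\delta_0+\delta_A)|\pi_i-\delta/(1+\delta)|$. Hence a rule that applies the same threshold to statistics $\hat\pi_i$ satisfies

$$
0\le R-R_{\rm opt}\le(\delta_0+\delta_A)\,E\sum_i|\hat\pi_i-\pi_i|. \tag{2.2}
$$

### 2.1. The asymptotic framework

All parameters, including $Q$, may change with $m$, and limits are taken as $m\to\infty$. A rule is ABOS if $R/R_{\rm opt}\to1$.

**Assumption (A).** We have $p\to0$, $k\to\infty$ and $\tau^2\asymp\log(1/p)$. Moreover,

$$
\Pr(|Z_i|>t)\le2e^{-t^2/2}\qquad\text{for all } i \text{ and } t\ge0. \tag{2.3}
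$$

The relation between $\tau$ and $p$ is the verge of detectability of [4]. Condition (2.3) involves only the one-dimensional marginals. It holds for $N(0,1)$ marginals joined by any copula.

**Assumption (B).** The statistician knows a law $Q^*$ such that $\mathrm{KL}(Q\|Q^*)=o(\sqrt k)$.

**Remark 2.1.** When $Q$ is known, (B) holds with $Q^*=Q$. Otherwise one may take $Q^*=\sum_jw_jQ_j$, for which

$$
\mathrm{KL}(Q\|Q^*)\le\min_j\{\log(1/w_j)+\mathrm{KL}(Q\|Q_j)\}.
$$

Thus (B) holds for any list of $e^{o(\sqrt k)}$ candidate laws.

For centered normal laws with eigenvalues at least $v$, the divergence is at most $m\|\Sigma-\Sigma'\|_{\rm op}^2/v^2$. Mixing over a net gives two further examples.

* Let $\Sigma$ depend on $d$ bounded parameters, with Lipschitz constant and $1/v$ polynomial in $m$. Then the divergence is $O(d\log m)$. The variance may be one of these parameters.
* Let the noise be stationary normal, with an unknown spectral density that is bounded below and lies in a Hölder ball of smoothness $\eta$. The entropy bound of [16] gives $O(m^{1/(2\eta+1)})$. For $p=m^{-\beta}$, (B) then holds if $\eta>(1+\beta)/(2-2\beta)$.

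*Notation.* For a signed measure, $\|\cdot\|$ is the total mass of its absolute value. We use $\phi$ and $\bar\Phi$ for the standard normal density and upper tail. The positive constants $c,C$ do not depend on $m$ or $Q$.

## 3. Approximating the Bayes oracle

In this section we allow the more general observation

$$
X=A\mu+Z\in\mathbb R^n,
$$

where $A$ is any known matrix with columns $a_1,\dots,a_m$, and $Q$ is any law on $\mathbb R^n$. Until Section 3.3, $g$ may be any positive probability density.

For $w=(i,\xi)$ and a law $M$, let $M^w$ be the law of $x+\xi a_i$ when $x\sim M$.

### 3.1. A formula for the oracle

For $p<1/2$, put $\omega=p/(1-p)$ and

$$
\psi=\sum_{r\ge1}(-1)^{r-1}\omega^r g^{*r}, \tag{3.1}
$$

where $g^{*r}$ is the $r$-fold convolution. To first order, $\psi$ equals $pg$.

**Lemma 3.1.** *For every $A$, $Q$ and $i$,*

$$
\pi_i(x)P(dx)=\int\psi(\xi)\,P^{(i,\xi)}(dx)\,d\xi .
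$$

*Proof.* Let $P^0$ be the law of $X$ given $\nu_i=0$. Let $G$ be the operator $M\mapsto\int g(\xi)M^{(i,\xi)}d\xi$, which has norm one on signed measures. Then

$$
P=(1-p)(I+\omega G)P^0,\qquad \pi_iP=pGP^0=\omega G(I+\omega G)^{-1}P.
$$

Since $\omega<1$, the inverse is given by its Neumann series. ∎

### 3.2. Phantom signals

Fix a law $M$ on $\mathbb R^n$, a positive probability density $\rho$ on $\mathbb R$ and a number $\kappa\in(0,1)$. A *phantom* is a pair $w=(i,\xi)$, with $i$ uniform on $\{1,\dots,m\}$ and $\xi\sim\rho$ independent of $i$. Denote its law by $\lambda$. Adding the phantom to $x$ means replacing $x$ by $x+\xi a_i$.

Consider the following working model. Draw a vector from $M$ and add $L$ independent phantoms, where

$$
\Pr(L=j)=(1-\kappa)\kappa^j,\qquad j\ge0.
$$

Let $\bar M$ be the law of the result. Let $q(x;\cdot)$ be the conditional law of the last phantom given that the result is $x$. When $L=0$, the last phantom takes a dummy value. For bounded $f$ define

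$$
\Pi_i[f](x)=m\int f(\xi)\,q(x;i,d\xi).
$$

Since $q(x;\cdot)$ has mass one,

$$
\sum_i|\Pi_i[f](x)|\le m\|f\|_\infty. \tag{3.2}
$$

If $\bar M$ has a density $\bar m$, then

$$
\Pi_i[\psi/\rho](x)=\kappa\int\psi(\xi)\,\frac{\bar m(x-\xi a_i)}{\bar m(x)}\,d\xi .
$$

Apart from the factor $\kappa$, this is the formula of Lemma 3.1 with $\bar M$ in place of $P$.

**Theorem 3.1.** *Let $p<1/2$, let $\psi/\rho$ be bounded, and let $D=\mathrm{KL}(P\|M)<\infty$. Let $\rho_0\le e^\varepsilon\rho$ be a probability density, and put*

$$
\chi=\max\Big\{\int\frac{\rho_0^2}{g},\ \int\frac{(\rho_0*g)^2}{g}\Big\},\qquad D'=D+\log\frac1{1-\kappa}.
$$

*Then, for every $A$, every $Q$ and every integer $J\ge1$,*

$$
E\sum_i\big|\Pi_i[\psi/\rho](X)-\pi_i\big|\le m\Big\|\frac\psi\rho\Big\|_\infty\left\{2\varepsilon+2J\sqrt{\frac\chi k}+\sqrt{2\Big(\frac{D'}J+\varepsilon+\log\frac1\kappa\Big)}\right\}.
$$

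*Proof.* Let $\lambda_0$ be the law of a phantom whose amplitude has density $\rho_0$. Let $P_j$ be the law of $X$ after adding $j$ independent phantoms of this kind, so that $P_0=P$.

*Step 1: a few phantoms hardly change the data.* Let $H$ be the law of $\mu_i$, and let $h=d(\rho_0*H)/dH$. The law of $\mu$ with one phantom added has density $m^{-1}\sum_ih(\mu_i)$ with respect to the law of $\mu$. We have $Eh(\mu_i)=1$ and, by convexity,

$$
Eh(\mu_i)^2=\int\frac{\{(1-p)\rho_0+p\,\rho_0*g\}^2}{pg}\le\frac\chi p .
$$

The density therefore has variance at most $\chi/k$. Markov kernels contract total variation, so

$$
\|P_1-P\|\le\sqrt{\chi/k},\qquad\|P_j-P\|\le j\sqrt{\chi/k}. \tag{3.3}
$$

*Step 2: telescoping.* Let $\bar\Gamma=\bar M\otimes q$ be the joint law of the last phantom and the result in the working model. Given $L\ge1$, the variable $L-1$ has the law of $L$. Hence, away from the dummy value,

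$$
\bar\Gamma(dw,dx)=\kappa\,\lambda(dw)\,\bar M^w(dx).
$$

Put $\Gamma_j(dw,dx)=\lambda_0(dw)P_j^w(dx)$. Its $x$-marginal is $P_{j+1}$.

We apply the chain rule to $\mathrm{KL}(\Gamma_j\|\bar\Gamma)$ in both orders. Translations preserve divergence, so conditioning on $w$ gives

$$
\mathrm{KL}(\Gamma_j\|\bar\Gamma)=\mathrm{KL}(\lambda_0\|\lambda)+\log(1/\kappa)+\mathrm{KL}(P_j\|\bar M).
$$

Conditioning on $x$ gives

$$
\mathrm{KL}(\Gamma_j\|\bar\Gamma)=\mathrm{KL}(P_{j+1}\|\bar M)+\mathrm{KL}(\Gamma_j\|P_{j+1}\otimes q).
$$

We have $\mathrm{KL}(\lambda_0\|\lambda)\le\varepsilon$. Also $\mathrm{KL}(P\|\bar M)\le D'$, because $\bar M\ge(1-\kappa)M$. By induction all the terms are finite. Summing over $j<J$ shows that, for some $j<J$,

$$
\mathrm{KL}(\Gamma_j\|P_{j+1}\otimes q)\le D'/J+\varepsilon+\log(1/\kappa). \tag{3.4}
$$

*Step 3: conclusion.* Put $\Gamma(dw,dx)=\lambda(dw)P^w(dx)$. For the index $j$ in (3.4),

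$$
\|\Gamma-P\otimes q\|\le\|\lambda-\lambda_0\|+\|P-P_j\|+\|\Gamma_j-P_{j+1}\otimes q\|+\|P_{j+1}-P\|.
$$

The first term is at most $2\varepsilon$. By (3.3), (3.4) and Pinsker's inequality, the whole sum is at most the expression in braces in the theorem. Finally, Lemma 3.1 gives

$$
\{\pi_i-\Pi_i[\psi/\rho]\}(x)\,P(dx)=m\int\frac{\psi(\xi)}{\rho(\xi)}\,(\Gamma-P\otimes q)(\{i\}\times d\xi,dx).
$$

Take norms and sum over $i$. ∎

**Remark 3.1.** The bound is useful even when $D\to\infty$, in which case $P$ and $M$ may be asymptotically singular. The law $M$ need not have the form of a signal plus noise. The density $\rho_0$ and the integer $J$ appear only in the analysis.

### 3.3. Estimated mixture parameters

We return to normal $g$ and write $\psi_{p,\tau}$ for (3.1). Given rough guesses $p_0$ and $s$ for $p$ and $\tau$, define the working model $\mathcal W(p_0,s)$ as follows.

* Draw, independently, $\operatorname{logit}p'\sim N(\log p_0,1)$ and $\log\tau'\sim N(\log s,1)$. Draw $\mu'$ from the two-groups prior with these parameters, and draw $Z'\sim Q^*$ independently. Let $M$ be the law of $A\mu'+Z'$.
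* Let $\rho$ be the centered Cauchy density with scale $s$, and let $\kappa=mp_0/(1+mp_0)$.

The first item is a hierarchical model of the usual kind [22].

**Theorem 3.2.** *Suppose that $k\to\infty$, $\limsup p<1/2$ and (B) holds. Let $p_0\asymp p$ and $s\asymp\tau$ be deterministic. Let $\hat p,\hat\tau$ be any statistics such that $\hat p/p\to1$ and $\hat\tau/\tau\to1$ in probability. Then, for arbitrary $A$ and $Q$, the statistics*

$$
\tilde\pi_i=\Pi_i[\psi_{\hat p,\hat\tau}/\rho](X), \tag{3.5}
$$

*computed in $\mathcal W(p_0,s)$, satisfy $\sum_i|\tilde\pi_i-\pi_i|=o_P(k)$.*

*Proof.* Consider the box in which $\operatorname{logit}p'$ and $\log\tau'$ are within $k^{-1/2}$ of their true values. It has prior mass at least $c/k$. For parameters in the box, the divergence of the true law of $\mu$ from the corresponding two-groups prior is

$$
m\,\mathrm{KL}\big(\mathrm{Ber}(p)\|\mathrm{Ber}(p')\big)+k\,\mathrm{KL}\big(N(0,\tau^2)\|N(0,\tau'^2)\big)=O(1).
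$$

Convexity and data processing give

$$
D\le\log k+O(1)+\mathrm{KL}(Q\|Q^*).
$$

Thus $D'=o(\sqrt k)$, and we can choose $J=o(\sqrt k)$ with $D'/J\to0$. Also $\kappa\to1$.

Let $\phi_\sigma$ be the $N(0,\sigma^2)$ density. Both $\phi_\sigma/\rho$ and $|\sigma\partial_\sigma\phi_\sigma|/\rho$ are bounded by $C(s/\sigma+\sigma/s)$. Apply this with $\sigma=\sqrt r\,\tau$ in (3.1), and differentiate termwise in $\log\omega$ and $\log\tau$. Since $\sum_rr^{3/2}\omega^r=O(p)$, we obtain

$$
\|\psi_{p,\tau}/\rho\|_\infty=O(p),\qquad\|(\psi_{\hat p,\hat\tau}-\psi_{p,\tau})/\rho\|_\infty=o_P(p).
$$

By (3.2), it suffices to prove the claim with $\psi_{p,\tau}$ in place of $\psi_{\hat p,\hat\tau}$.

Fix $b\ge1$, and let $\rho_0$ be $\rho$ conditioned on $[-b\tau,b\tau]$. We may take $\varepsilon\le C/b$. Moreover,

$$
\int\frac{\rho_0^2}{g}\le\sup\frac{\rho_0}{g}\le Ce^{b^2/2},\qquad\int\frac{(\rho_0*g)^2}{g}=\iint e^{\xi\xi'/\tau^2}\rho_0(\xi)\rho_0(\xi')\,d\xi\,d\xi'\le e^{b^2}.
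$$

So $\chi$ is bounded, and Theorem 3.1 yields

$$
\limsup\frac1kE\sum_i\big|\Pi_i[\psi_{p,\tau}/\rho]-\pi_i\big|\le Cb^{-1/2}.
$$

Let $b\to\infty$. ∎

**Remark 3.2.** No rate is required of $\hat p$ and $\hat\tau$, and they may be computed from the same data. The theorem covers regression with $m>n$ whenever consistent estimates exist. It also covers the nonsparse model (2.1), with fixed $p<1/2$ and $\tau$, and any fixed stationary ergodic noise with $N(0,1)$ marginals that satisfies (B). There the second and fourth sample moments provide consistent estimates.

## 4. ABOS under arbitrary dependence

We now return to (2.1). It remains to estimate $p$ and $\tau$ using only the marginal bound (2.3).

### 4.1. The rule

Let $N(t)=\#\{i:|X_i|>t\}$ and $t_l=\sqrt{8l}$. Define

$$
\hat l=\max\{l\in\mathbb Z:\ 0\le l\le\log m,\ N(t_l)\le me^{-l}\},\qquad\hat n=me^{-\hat l},\qquad\hat t=t_{\hat l}.
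$$

The function $\bar\Phi(2x)/\bar\Phi(x)$ decreases strictly from 1 to 0 on $[0,\infty)$, because the normal hazard rate increases. If $0<N(2\hat t)<N(\hat t)$, define $\hat x$, $\hat\tau$ and $\hat k$ by

$$
\frac{\bar\Phi(2\hat x)}{\bar\Phi(\hat x)}=\frac{N(2\hat t)}{N(\hat t)},\qquad\hat\tau=\frac{\hat t}{\hat x},\qquad\hat k=\min\Big\{\frac{N(\hat t)}{2\bar\Phi(\hat x)},\ \hat n^2,\ \frac m3\Big\},
$$

and put $\hat p=\hat k/m$. Otherwise put $\hat k=0$.

**Lemma 4.1.** *Under (A), there is a constant $C$ such that $\Pr(|\hat l-\log(1/p)|\le C)\to1$. Moreover, $\hat\tau/\tau\to1$ in probability and $E|\hat k/k-1|\to0$.*

The proof is in Section 7.

**Definition.** Compute $\tilde\pi_i$ by (3.5) in the working model $\mathcal W(e^{-\hat l},\hat l^{1/2})$. Let $\hat\pi_i$ be the point of $[0,1]$ nearest to $\tilde\pi_i$. If $\hat k=0$, or if the resulting values sum to more than $2\hat k$, set all $\hat\pi_i$ to zero. The *phantom rule* rejects the $i$th null hypothesis when $\hat\pi_i\ge\delta/(1+\delta)$.

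The statistics $\hat\pi_i$ depend only on $X$ and $Q^*$.

### 4.2. The Bayes risk

**Theorem 4.1.** *Under (A) and (B),*

$$
E\sum_{i=1}^m|\hat\pi_i-\pi_i|=o(k).
$$

*Consequently, if $\delta$ is bounded from above, the phantom rule satisfies $R=R_{\rm opt}+o(\delta_Ak)$.*

*Proof.* By Lemma 4.1, with probability tending to one $\hat l$ lies in a deterministic set of bounded size. Every $l$ in this set satisfies $e^{-l}\asymp p$ and $\sqrt l\asymp\tau$. Apply Theorem 3.2 to each of these values and take a union bound. This gives $\sum_i|\tilde\pi_i-\pi_i|=o_P(k)$, and projection on $[0,1]$ can only reduce the error.

Since $\sum_i\pi_i=E(K\mid X)$, we have

$$
E\Big|\sum_i\pi_i-k\Big|\le\sqrt k. \tag{4.1}
$$

Together with $\hat k/k\to1$, this shows that the values are reset to zero with vanishing probability. Hence $k^{-1}\sum_i|\hat\pi_i-\pi_i|\to0$ in probability.

This variable is bounded by $(2\hat k+\sum_i\pi_i)/k$, which converges in $L^1$ by Lemma 4.1 and (4.1). The convergence therefore holds in mean. The last assertion follows from (2.2). ∎

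Since the sequence of noise laws is arbitrary, the convergence is uniform over all dependence structures when $Q^*=Q$.

As in [4], the ratio of risks is considered in the range where the oracle cannot find almost all the signals.

**Corollary 4.1.** *Assume (A) and (B). Let $\delta$ be bounded from above, with $\log\delta=o(\log p)$. The phantom rule is ABOS whenever $\liminf R_{\rm opt}/(\delta_Ak)>0$. This condition holds in each of the following cases.*

1. *$Z$ is the sum of an arbitrary random vector and an independent $N(0,\sigma_0^2I)$ vector, with $\liminf\sigma_0>0$.*
2. *$Z$ is normal, and $\operatorname{Var}(Z_i\mid Z_j,\ j\ne i)$ is bounded away from zero for a nonvanishing fraction of the indices.*

*Proof.* The first assertion follows from Theorem 4.1.

To bound $R_{\rm opt}$ from below, give the oracle all other signals and all other noise coordinates when it tests hypothesis $i$. In case 1, also give it the arbitrary component. For a nonvanishing fraction of the indices, it must then test $N(0,v)$ against $N(0,v+\tau^2)$ with $v\ge c$.

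On the interval $|y|\le\sqrt{v\log(1/p)}$ the likelihood ratio is at most $p^{-1/2}$, which is eventually less than $\delta(1-p)/p$. The oracle therefore accepts there. By (A), this interval has probability bounded away from zero under the alternative. ∎

Case 1 is the model of [4] with background effects and with *any* dependence among the measurement errors. Case 2 includes the one-factor models of [9].

### 4.3. Controlling the False Discovery Rate

Fix $\alpha\in(0,1)$ and order the statistics as $\hat\pi_{(1)}\ge\dots\ge\hat\pi_{(m)}$. Following [18, 24], put

$$
F(r)=\sum_{j\le r}(1-\alpha-\hat\pi_{(j)}),\qquad\hat r=\max\{r\ge0:F(r)\le0\}.
$$

Let $\mathcal R$ consist of the $\hat r$ hypotheses with the largest $\hat\pi_i$. We write FDP for the false discovery proportion, which is zero when nothing is rejected.

**Theorem 4.2.** *Under (A) and (B), the rule that rejects $\mathcal R$ has $\limsup\mathrm{FDR}\le\alpha$. Moreover, let $\mathcal R'(X)$ be any rejection set, possibly depending on $(p,\tau,Q)$, such that $E(\mathrm{FDP}\mid X)\le\alpha$ almost surely. Then*

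$$
E\sum_{i\in\mathcal R'}\nu_i\le E\sum_{i\in\mathcal R}\nu_i+o(k).
$$

*Proof.* Put $\mathcal E=\sum_i|\hat\pi_i-\pi_i|=o_P(k)$ and

$$
\mathcal S=\{i:|X_i|>\sqrt{8\log(1/p)}\}.
$$

By (7.2) below, $|\mathcal S|\ge ck$ with probability tending to one. By (2.3),

$$
E\sum_{i\in\mathcal S}(1-\pi_i)\le2mp^4=o(k).
$$

With probability tending to one, therefore, $F(|\mathcal S|)\le-\alpha ck/2$ and $\hat r\ge|\mathcal S|\ge ck$. The conditional mean of the FDP of $\mathcal R$ is at most $\min\{1,\alpha+\mathcal E/\hat r\}$ when $\hat r>0$. This proves the first claim.

For the second, note that $(1-\alpha)\hat r\le\sum_i\hat\pi_i=O_P(k)$. The constraint on $\mathcal R'$ implies $F(r')\le\mathcal E$, where $r'=|\mathcal R'|$.

Suppose $r'>\hat r+1$. The function $F$ is convex and $F(\hat r+1)>0$. On the event above, its slope beyond $\hat r+1$ is therefore at least $\alpha ck/\{2(\hat r+1)\}$. It follows that $(r'-\hat r)_+=o_P(k)$. Hence

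$$
\sum_{i\in\mathcal R'}\pi_i-\sum_{i\in\mathcal R}\pi_i\le(r'-\hat r)_++2\mathcal E=o_P(k).
$$

The left side is at most $\sum_i\pi_i$, so (4.1) allows us to take expectations. ∎

The benchmark in Theorem 4.2 is the oracle that controls the posterior FDR. We make no claim about the larger class, studied in [13], in which only the unconditional FDR is constrained.

## 5. Limits of adaptation

In this section $\delta_0=\delta_A=1$. The rule that never rejects has risk equal to the expected number of signals. Hence an excess risk of order $k$ excludes ABOS.

For independent statistics, ABOS can be attained even when $k$ stays bounded [4]. This fails under dependence.

**Theorem 5.1.** *Suppose that $mp$ has a finite positive limit and $\tau^2\asymp\log(1/p)$. There are noise laws $Q$ with $N(0,1)$ marginals such that, for all large $m$, every rule has $R-R_{\rm opt}\ge ck$ at one of the two signal proportions $p/2$ and $2p$. The rule may depend on $Q$ and $\tau$.*

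The next theorem shows that $o(\sqrt k)$ in (B) cannot be replaced by $O(\sqrt k)$, for any sparsity sequence allowed by (A).

**Theorem 5.2.** *Let $p$ and $\tau$ satisfy (A). For all large $m$ there is a family $\mathcal Q$ of noise laws with $N(0,1)$ marginals such that $\log|\mathcal Q|\le20\sqrt k$ and every rule satisfies*

$$
\max_{Q\in\mathcal Q}(R-R_{\rm opt})\ge ck.
$$

*The rule may depend on $\mathcal Q$, $p$ and $\tau$.*

The proofs are in Section 8. By Remark 2.1, the uniform mixture over $\mathcal Q$ is within divergence $20\sqrt k$ of each member. Thus $\sqrt k$ is the exact order of uncertainty about a general noise law at which adaptation breaks down.

## 6. Discussion

The form of the dependence is no obstacle to matching the Bayes oracle. What matters is that the number of signals grows, and that the information missing about the noise law is small compared with the standard deviation of that number. Theorem 3.1 also reduces multiple testing to density estimation: any sufficiently good model for the data vector can be converted into a nearly optimal rule.

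Several questions remain.

* The phantom rule is a posterior computation in a hierarchical model. We make no claim about its computational cost, which may be exponential, as may that of the oracle.
* When dependence is so informative that $R_{\rm opt}=o(\delta_Ak)$, Theorem 4.1 gives $R=o(\delta_Ak)$ but does not control the ratio of risks.
* We have not proved optimality of the hierarchical posterior without phantoms.
* The laws in Theorem 5.2 are artificial, and particular regular families may tolerate much more uncertainty.
* Lemma 3.1 uses independence of the signals, so dependence among the $\nu_i$ would need a further argument.

## 7. Proof of Lemma 4.1

Write $\ell=\log(1/p)$ and $U(t)=\#\{i:|Z_i|>t\}$. By (2.3),

$$
N(t)\le K+U(t),\qquad EU(t_l)\le2me^{-4l}. \tag{7.1}
$$

Given $Z$, the events $\{\nu_i=1,|X_i|>t\}$ are independent. Each has probability at least $2p\bar\Phi(t/\tau)$, since $g$ is symmetric and unimodal. Hence

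$$
N(t)\ \text{ stochastically dominates }\ \mathrm{Bin}\big(m,2p\bar\Phi(t/\tau)\big). \tag{7.2}
$$

### 7.1. Localization of $\hat l$

Let $l^*=\lfloor\log(m/\{2(K+k)\})\rfloor$. This variable is independent of $Z$, and

$$
2(K+k)\le me^{-l^*}\le6(K+k).
$$

Define $\mathcal F=\{\hat n>6(K+k)\}$. If $l^*<0$, then $\mathcal F$ cannot occur, because $\hat n\le m$. If $l^*\ge0$ and $U(t_{l^*})\le me^{-l^*}/2$, then (7.1) gives $\hat l\ge l^*$, and again $\mathcal F$ does not occur. Markov's inequality, conditionally on $K$, yields

$$
\Pr(\mathcal F)\le4E\{6(K+k)/m\}^3=O(p^3). \tag{7.3}
$$

Next consider an integer $l=\ell+y\le\log m$ with $y\ge0$, so that $y\le\log k$. For large $m$ we have $t_l^2/\tau^2\le C+y/2$. Since $\bar\Phi(x)\ge ce^{-x^2}$, the binomial variable in (7.2) at $t=t_l$ has mean at least

$$
c_1ke^{-y/2}\ge c_1\sqrt k.
$$

For $y$ above some constant $y_1$, this mean is at least twice $me^{-l}=ke^{-y}$. Chernoff's bound then gives

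$$
\Pr\{N(t_l)\le me^{-l}\}\le e^{-c_1\sqrt k/8}.
$$

There are at most $1+\log k$ such integers $l$.

Put $l_1=\lceil\ell+y_1\rceil$ and

$$
\mathcal G=\{K\le2k,\ \ \hat l\le l_1,\ \ N(2t_{l_1})\ge c_2k\}.
$$

For a small enough $c_2>0$, the preceding bound, (7.2) and Chernoff's inequality show that

$$
\Pr(\mathcal G^c)\le e^{-c\sqrt k}. \tag{7.4}
$$

On $\mathcal G\setminus\mathcal F$ we have $\hat n\le18k$, so $\ell-3\le\hat l\le l_1$. This proves the first assertion.

### 7.2. Consistency

Let $t$ be one of the boundedly many values $t_l$ or $2t_l$ with $\ell-3\le l\le l_1$. The null coordinates contribute at most $U(t)$ to $N(t)$, and $EU(t)=O(mp^4)=o(k)$.

Given $Z$, the contribution of the signals has variance at most $k$. Its conditional mean differs from $2k\bar\Phi(t/\tau)$ by at most $p\sum_i|Z_i|/\tau$. This bound has expectation $O(k/\tau)=o(k)$. Therefore

$$
N(t)/k-2\bar\Phi(t/\tau)\to0\quad\text{in probability}.
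$$

The ratios $t/\tau$ stay in a compact subset of $(0,\infty)$. Thus $\hat x-\hat t/\tau\to0$ in probability, and $\hat\tau/\tau\to1$. The bounds $\hat n^2$ and $m/3$ in the definition of $\hat k$ are inactive with probability tending to one. Hence $\hat k/k\to1$ in probability.

### 7.3. Convergence in mean

On $\mathcal G\setminus\mathcal F$ we have $N(\hat t)\le\hat n\le18k$ and $N(2\hat t)\ge c_2k$. So either $\hat k=0$ or $\hat x\le C$, and in both cases $\hat k\le Ck$.

On $\mathcal F$ we use $\hat k\le m$. By (7.3), this event contributes $O(mp^3)=o(k)$ to $E\hat k$.

On $\mathcal G^c\setminus\mathcal F$ we use $\hat k\le\hat n^2\le36(K+k)^2$. By (7.4) and the Cauchy–Schwarz inequality, this event contributes $O(k^2e^{-c\sqrt k/2})=o(1)$.

Together with convergence in probability, these bounds give $E|\hat k/k-1|\to0$. ∎

## 8. Proofs of Theorems 5.1 and 5.2

### 8.1. Noise with decoys

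Put $t=\sqrt{\log(1/p)}$ and $\gamma=\int_{-t}^tg$. Since $\tau\asymp t$, the number $\gamma$ is bounded away from zero.

Let $\zeta_1,\dots,\zeta_m$ be independent *decoys*. Each has density $pg$ on $[-t,t]$ and equals zero with the remaining probability. Put $B_i=1\{\zeta_i\ne0\}$.

Let the *message* $\Lambda\in[0,1)$ be any function of $\zeta$ and of auxiliary independent randomness. Take $V_1$ uniform on $[0,1)$ and independent of these variables, and put $V_0=V_1+\Lambda \bmod 1$. Each of $V_0,V_1$ is then uniform and independent of $\zeta$. Thus $\zeta_i+V_{i\bmod2}$ has a density $f$ that does not depend on the message, and for large $m$,

$$
f\le1_{[0,1)}+p\,1_{[-t,t+1]}\le5\phi .
$$

Here we used $5\phi(1)>1.2$ and $p=o(\phi(t+1))$.

Define the noise by an independent random choice between two states.

* With probability $1/5$, the *structured state*, set $Z_i=\zeta_i+V_{i\bmod2}$ for all $i$.
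* With probability $4/5$, draw the $Z_i$ independently from the density $(5\phi-f)/4$.

Every $Z_i$ is then exactly $N(0,1)$.

Put $Y=\mu+\zeta$. Let $\mathcal A$ be the event that the state is structured and that $Y_i=0$ for a majority of the odd indices and a majority of the even indices. Up to null sets, $\mathcal A$ can be recognized from the ties in $X$. On $\mathcal A$, observing $X$ is equivalent to observing $(V_1,\Lambda,Y)$. Given the structured state, $\mathcal A$ fails with probability at most $e^{-cm}$.

Suppose that the true signal proportion is $p'\in[p/2,2p]$. For $0<|y|\le t$, the density of $Y_i$ at $y$ is a sum of three terms:

* $p'(1-p\gamma)g(y)$, from a signal alone;
* $(1-p')pg(y)$, from a decoy alone;
* at most $pp'\sup g=O(p^2)g(y)$, from both together.

Hence, uniformly in such $y$,

$$
\Pr(\nu_i=1\mid Y_i=y)=\frac{p'}{p+p'}+O(p),\qquad\Pr(\nu_i=B_i\mid Y_i=y)=O(p). \tag{8.1}
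$$

### 8.2. Proof of Theorem 5.1

Take $\Lambda=0$. On $\mathcal A$ we then have $\pi_i=\Pr(\nu_i=1\mid Y_i)$.

Consider the event that the state is structured, $0<|Y_i|\le t$, and $Y_j=0$ for all $j\ne i$. Since $mp$ is bounded, $(V_1,Y_i)$ has density at least $cpg(y)$ on this event, under both $p'=p/2$ and $p'=2p$.

By (8.1), $\pi_i$ equals $1/3+O(p)$ in the first case and $2/3+O(p)$ in the second. Any decision about hypothesis $i$ therefore has conditional excess cost at least $1/4$ in one of the two cases. Integrating and summing over $i$ shows that the two excess risks add up to at least $cmp\gamma/4$. ∎

### 8.3. Proof of Theorem 5.2

Here $p'=p$. We let the message contain parity checks on $B=(B_1,\dots,B_m)$, some of them masked by an unknown key. The argument combines the random coding of Slepian and Wolf [23] with the leftover hash lemma [12].

*Construction.* Let $\iota_i=-\log_2\Pr(B_i\mid Y_i)$, evaluated at the realized pair, and put $h=E\sum_i\iota_i$. The $\iota_i$ are independent and vanish when $Y_i=0$. Also

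$$
\Pr(Y_i\ne0)\le2p,\qquad E(\iota_i^2\mid Y_i)\le2\max_{0\le x\le1}x\log_2^2x\le3.
$$

Therefore

$$
\sum_i\operatorname{Var}\iota_i\le6k,\qquad E\iota_i\le1. \tag{8.2}
$$

Let $\mathcal C=\{i:0<|Y_i|\le t\}$. Then $n_*=E|\mathcal C|=(2+o(1))\gamma k$, and $|\mathcal C|/n_*\to1$ in $L^1$. By (8.1), $h\ge\gamma k$ for large $m$.

Put $u=\lceil7\sqrt k\rceil$ and $r=\lceil h\rceil-2u>0$. Let $\mathsf F$ and $\mathsf F'$ be independent matrices of independent fair bits, of sizes $r\times m$ and $4u\times m$. For a key $\theta\in\{0,1\}^{4u}$, let $Q_\theta$ be the noise law whose message is the bit string

$$
(\mathsf F,\ \mathsf F',\ \mathsf FB,\ \mathsf F'B+\theta),
$$

computed modulo 2 and written as a binary fraction. The family $\mathcal Q=\{Q_\theta\}$ satisfies $\log|\mathcal Q|=4u\log2\le20\sqrt k$ for large $m$.

In the next two steps we condition on the structured state.

*With the key.* A decoder that knows $\theta$, $Y$ and the message has $r+4u\ge h+2u$ parity checks on $B$. It lists the vectors $b$ with $\Pr(B=b\mid Y)\ge2^{-h-u}$. There are at most $2^{h+u}$ of them.

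By (8.2) and Chebyshev's inequality, the list omits $B$ with probability at most $6/49$. Any other member of the list passes all the checks with probability at most $2^{-h-2u}$. The decoder therefore recovers $B$ except with probability $6/49+o(1)$.

For $i\in\mathcal C$, it estimates $\nu_i$ by one minus the decoded value of $B_i$. By (8.1), its expected number of errors in $\mathcal C$ is at most

$$
(6/49+o(1))\,n_*. \tag{8.3}
$$

*Without the key.* Draw $\theta$ uniformly. Then $\mathsf F'B+\theta$ is independent of $(\mu,\zeta,\mathsf F,\mathsf F')$. Any rule becomes a randomized function of $(Y,\mathsf F,\mathsf FB)$.

We use the following form of the leftover hash lemma. Suppose that

$$
\Pr\{-\log_2\Pr(B\mid Y)<r+v\}\le\eta.
$$

Then replacing $\mathsf FB$ by an independent uniform vector changes the probability of any event determined by $(Y,\mathsf F,\mathsf FB)$ by at most $\eta+2^{-v/2}$.

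To see this, condition on $Y$ and discard the atoms of $B$ heavier than $2^{-r-v}$. Their total mass has mean at most $\eta$. Let $\varrho(b)$ be the remaining masses. Two distinct vectors have the same image under $\mathsf F$ with probability $2^{-r}$. By the Cauchy–Schwarz inequality, the expected $\ell_1$ distance between the image of $\varrho$ and the uniform measure of the same mass is at most $\{2^r\sum_b\varrho(b)^2\}^{1/2}\le2^{-v/2}$.

Fix $i$, and apply this bound to the coordinates other than $i$, with $v=u-2$. Since $r+v\le E\sum_{j\ne i}\iota_j-u$, (8.2) allows $\eta=6/49$. These coordinates are independent of $(\mu_i,\zeta_i)$. So, conditionally on $(\mu_i,\zeta_i)$, replacing $\mathsf FB$ by a uniform vector changes the error probability for hypothesis $i$ by at most $6/49+o(1)$.

After the replacement, only $Y_i$ carries information about $\nu_i$. By (8.1), the error probability given $i\in\mathcal C$ is then at least $1/2-O(p)$. The expected number of errors of the original rule in $\mathcal C$ is therefore at least

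$$
(1/2-6/49-o(1))\,n_*. \tag{8.4}
$$

*Conclusion.* Modify the given rule by using the decoder for the indices in $\mathcal C$ when $\mathcal A$ occurs. Under $Q_\theta$, the modified rule has risk at least $R_{\rm opt}$. By (8.3) and (8.4), the average of $R-R_{\rm opt}$ over $\theta$ is at least

$$
\frac15\Big(\frac12-\frac{12}{49}-o(1)\Big)n_*-me^{-cm}\ \ge\ \frac{\gamma k}{10}
$$

for large $m$. ∎
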